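# A short elementary proof of the degrees-of-freedom classification of layered 2×2 X networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Gou and Jafar determined the degrees of freedom of every layered two-source two-sink X network with two nodes per layer. The value is 1, 4/3, 3/2 or 2. Their proof relies on the classification of two-unicast networks and, through it, on metric Diophantine approximation. We give a complete proof that uses neither. A union bound shows that a Gaussian hop can imitate a noiseless finite-field hop whose gains we choose almost freely. Linear interpolation then handles all networks with two degrees of freedom, and a single lemma gives the converse bounds. We also give a short proof for their network with 5/3 degrees of freedom.

## 1. The theorems

A layered network has sources $s_1,s_2$ in layer $0$, destinations $d_1,d_2$ in layer $L$, and edges only from each layer to the next. Node $v$ receives

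$$Y_v=\sum_{u\to v}h_{vu}X_u+N_v .$$

The gains $h_{vu}\in\mathbb C\setminus\{0\}$ are constant and known to all nodes. The noises are i.i.d. standard complex Gaussian. Each transmitter has average power at most $P$, and relays may apply arbitrary causal functions.

Source $s_i$ has an independent message $W_{ij}$, of rate $R_{ij}$, for each destination $d_j$. With $C_\Sigma(P)$ denoting the sum capacity, the number of degrees of freedom is

$$D=\lim_{P\to\infty}C_\Sigma(P)/\log P.$$

Suppose each layer has two nodes, numbered 1 and 2. A hop has type $\mathsf Z$, $\mathsf S$ or $\mathsf X$ if its gain matrix, with rows indexed by receivers, has the zero pattern of

$$M_{\mathsf Z}(t)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad 
M_{\mathsf S}(t)=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad 
M_{\mathsf X}(t)=\begin{pmatrix}1&1\\1&t\end{pmatrix},$$

respectively. Here $t$ is an indeterminate. A network is then a word of length $L$ in these three letters. Degenerate hops are treated at the end of Section 5. The *cross-ratio* of a $2\times2$ matrix with nonzero entries is $h_{11}h_{22}/(h_{12}h_{21})$.

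**Theorem 1.** *Suppose every $\mathsf X$ hop has a transcendental cross-ratio. Then:*

- **(A)** *$D=1$ for the words $\mathsf Z$ and $\mathsf S$.*
- **(B)** *$D=4/3$ for the word $\mathsf X$.*
- **(C)** *$D=3/2$ for $\mathsf{XZ}^k,\ \mathsf{ZS}^k,\ \mathsf Z^k\mathsf X,\ \mathsf Z^k\mathsf S$ with $k=L-1\ge1$, and for their mirror images under $\mathsf Z\leftrightarrow\mathsf S$.*
- **(D)** *$D=2$ for every other word.*

If the gains are drawn independently from continuous distributions, the hypothesis holds almost surely: given three gains of a hop, only countably many values of the fourth make the cross-ratio algebraic. So Theorem 1 contains the main theorem of Wang, Gou and Jafar [1, Theorem 1].

Their second theorem shows that wider layers allow a new value.

**Theorem 2.** *For all nonzero gains, the following three-hop network has $D=5/3$:*

$$\begin{aligned}
&s_1\to u_1,u_2; && s_2\to u_3;\\
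&u_1\to v_1,v_2; && u_2\to v_3; && u_3\to v_1,v_3;\\
&v_1\to d_1; && v_2\to d_2; && v_3\to d_2.
\end{aligned}$$

The paper [1] also announces, without proof, that no sixth value occurs for layers of arbitrary width. We prove both theorems of [1] in full, but do not address that announcement.

## 2. Previous work and what is new

**The known proof.** In [1], parts (A) and (B) are quoted from Jafar and Shamai [2]; for achievability with constant complex gains see [3]. Part (C) is sketched for $\mathsf{XZ}^k$. The other families are deferred to a full paper which, to my knowledge, has not appeared.

Part (D) is the deepest. It is reduced by a case analysis to the classification of two-unicast networks by Shomorony and Avestimehr [4]. That classification uses aligned interference neutralization [5]. For constant gains, this in turn uses real interference alignment [6] and a Khintchine–Groshev theorem on manifolds.

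Later methods also need deep tools. Aligned network diagonalization [7] gives a transparent scheme for fully connected hops, but for constant gains it still relies on [6]. For one-hop interference channels, Stotz and Bölcskei [8] replaced Diophantine approximation by Hochman's theorem on self-similar measures.

**What is new.**

1. An emulation lemma (Lemma 3), proved by one union bound, replaces all the Diophantine input. It also turns "almost all gains" into an explicit condition.
2. One labelling rule (Section 4.1) proves (D), including the word $\mathsf{XX}$. It uses no result of [4] or [5], and it shows why the words in (C) are the exceptions.
3. All families in (C) are proved, and one lemma gives the converses for (A), (B) and (C).

We use only textbook facts: basic properties of finite fields, Fano's inequality, the Gaussian maximum-entropy bound, the cut-set bound, and point-to-point random coding.

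**Borrowed ideas.** Signalling with polynomials in the cross-ratio comes from [5], and re-evaluating received polynomials at other gains comes from [7]. Decoding finite-field linear combinations is compute-and-forward [10, 11]. Powers of a cross-ratio serve as a field basis in [12, 13]. Superposing many copies of one finite alphabet appears in [8, 9] with geometric weights; we use independent random weights, which makes the analysis elementary.

The schemes for $\mathsf X$ and $\mathsf{XZ}$ are those of [2] and [1], rewritten with polynomials. Lemma 5 is the three-message bound of [1, 2], under the edge condition of [4, Theorem 1(A′)]. Section 6 uses the rate allocation and target inequalities of [1], with shorter arguments.

## 3. From Gaussian hops to finite-field hops

Fix a prime $p$, and let $F$ be the field with $p^p$ elements. Its degree over $\mathbb F_p$ is prime. Hence $1,\gamma,\dots,\gamma^{p-1}$ is a basis of $F$ for every $\gamma\in F\setminus\mathbb F_p$.

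Call $G\in F^{2\times2}$ *admissible* for a hop if it has the hop's zero pattern and, for an $\mathsf X$ hop, its cross-ratio is not in $\mathbb F_p$. Put

$$K=(4p)^{p+1},\qquad m=\lfloor \log P/\log(2K)\rfloor .$$

**Lemma 3 (emulation).** *Assume the hypothesis of Theorem 1, and let $G$ be admissible for a hop. One use of the hop can carry out $m$ parallel uses of the noiseless channel $y=Gx$ over $F$. The peak power is at most $P$, and the error probability tends to $0$ as $P\to\infty$, uniformly in the inputs.*

**Proof.** *Normalization.* Each node can rescale its own signals, so we may scale rows and columns by nonzero constants. This changes power limits and noise variances only by constant factors.

We may therefore assume that the gain matrix is $M(\alpha)$ and that $G=M(\gamma)$, where $M$ is the matrix of the hop's type, $\alpha$ is transcendental and $\gamma\notin\mathbb F_p$. For an $\mathsf X$ hop, $\alpha$ and $\gamma$ are the two cross-ratios. For the other types $M$ is constant, so any such $\alpha$ and $\gamma$ will do.

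*Weights.* Let $B$ be the set of values at $\alpha$ of integer polynomials of degree at most $p$ whose coefficients have absolute value less than $2p$. Then $|B|<K$. Let $\Delta>0$ be the least modulus of a nonzero element of $B$. It does not depend on $P$.

Choose $\theta_1,\dots,\theta_m$ independently and uniformly in the unit disc. Given a nonzero $b\in B^m$, pick $k$ with $b_k\ne0$ and condition on the other weights. The event $|\theta_1b_1+\dots+\theta_mb_m|\le\Delta K^{-m/2}$ confines $\theta_k$ to a disc of radius at most $K^{-m/2}$. So it has probability at most $K^{-m}$. There are fewer than $K^m$ vectors $b$, so we can fix weights such that

$$\Big|\sum_k\theta_kb_k\Big|>\Delta K^{-m/2}\qquad\text{for all nonzero }b\in B^m. \tag{1}$$

*Encoding.* Transmitter $i$ writes its $k$-th symbol as $x_{ik}=U_{ik}(\gamma)$, where $U_{ik}\in\mathbb Z[t]$ has degree less than $p$ and coefficients in $\{0,\dots,p-1\}$. It sends

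$$\frac{\kappa\sqrt P}{m}\sum_{k=1}^m\theta_kU_{ik}(\alpha).$$

Since $U_{ik}(\alpha)\in B$, a constant $\kappa>0$ independent of $P$ meets the power limit.

*Decoding.* Apart from noise, receiver $j$ observes

$$\frac{\kappa\sqrt P}{m}\sum_{k=1}^m\theta_kV_{jk}(\alpha),\qquad V_{jk}=M_{j1}U_{1k}+M_{j2}U_{2k}\in\mathbb Z[t].$$

Each $V_{jk}$ has degree at most $p$ and coefficients in $[0,2p)$. Since $\alpha$ is transcendental, two different tuples $(V_{jk})_k$ have values at $\alpha$ that differ by a nonzero element of $B^m$. By (1) and $P\ge(2K)^m$, the corresponding received points are at distance at least

$$\frac{\kappa\Delta\sqrt P\,K^{-m/2}}{m}\ \ge\ \frac{\kappa\Delta\,2^{m/2}}{m}\ \longrightarrow\ \infty .$$

So nearest-point decoding recovers all the polynomials $V_{jk}$ with probability tending to 1. The receiver outputs $V_{jk}(\gamma)=G_{j1}x_{1k}+G_{j2}x_{2k}$. ∎

**Corollary 4.** *Suppose that, for every large prime $p$, some scheme over $F$ delivers $q$ message symbols with $T$ uses of each hop, each use having an admissible matrix of our choice. Then $\liminf C_\Sigma(P)/\log P\ge q/T$.*

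**Proof.** Run $m$ copies of the scheme in parallel, using Lemma 3. The error probability $\varepsilon$ of this block tends to $0$ as $P\to\infty$. The network is layered, so successive blocks can be pipelined with a fixed total delay.

Across blocks, encode the four messages with independent, uniformly random codebooks. Treating the other messages as noise, each message sees a discrete memoryless channel. By Fano's inequality, the four mutual informations sum to at least $(1-\varepsilon)qm\log|F|-4$ bits per block. Random coding achieves these rates simultaneously. Hence

$$\liminf_{P\to\infty}\frac{C_\Sigma(P)}{\log P}\ \ge\ \frac qT\cdot\frac{p\log p}{\log\big(2(4p)^{p+1}\big)} .$$

Let $p\to\infty$. ∎

## 4. Achievability in Theorem 1

By Corollary 4, we may work over $F$, without noise, with $p$ large.

### 4.1 Part (D): interpolation

The sources hold one symbol each, $a$ and $b$. Put $f(\lambda)=(1-\lambda)a+\lambda b$. We will give each node a label $\lambda\in F$ and arrange that the node receives $f(\lambda)$.

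If a hop has transmitter labels $\lambda_1\ne\lambda_2$ and receiver labels $\mu_1,\mu_2$, then

$$f(\mu_j)=\frac{\mu_j-\lambda_2}{\lambda_1-\lambda_2}\,f(\lambda_1)+\frac{\mu_j-\lambda_1}{\lambda_2-\lambda_1}\,f(\lambda_2),\qquad j=1,2. \tag{2}$$

When the four labels are distinct, the coefficient matrix in (2) has cross-ratio

$$\frac{(\mu_1-\lambda_2)(\mu_2-\lambda_1)}{(\mu_1-\lambda_1)(\mu_2-\lambda_2)}. \tag{3}$$

Choose a set of $2L+2$ labels, starting with $0$ and $1$, such that (3) lies outside $\mathbb F_p$ for any four distinct labels. This can be done greedily. With three distinct arguments fixed, (3) is an injective function of the fourth. So each new label must avoid only $O(L^3p)$ of the $p^p$ elements of $F$.

With labels from this set, the matrix in (2) is admissible provided that:

> $(*)$ The four labels of the hop are distinct, except that a receiver with only one parent has its parent's label.

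It therefore suffices to satisfy $(*)$ in every hop, with the sources labelled $0,1$ and the destinations labelled $0,1$, in any order. Let the source labelled $0$ hold $a=f(0)$, and the other source hold $b=f(1)$. Every relay forwards what it receives. By (2), one destination gets $a$ and the other gets $b$. Either order is allowed, since each source has a message for each destination.

To find the labelling, join each node that has only one parent to that parent. Call the resulting paths *strands*, counting an isolated node as a strand. A $\mathsf Z$ hop extends the strand of node 2, an $\mathsf S$ hop extends that of node 1, and an $\mathsf X$ hop extends neither. Condition $(*)$ says that each strand has one label, and that different strands with the same label never meet the same hop.

*If the word is $\mathsf Z^L$ or $\mathsf S^L$,* one strand runs from a source to a destination. Label it $0$. The other source and the other destination are one-node strands, $L\ge2$ layers apart. Label both $1$.

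*For every other word in (D),* a strand containing a source or a destination crosses at most $L-2$ hops. Otherwise the word would begin or end with $\mathsf Z^{L-1}$ or $\mathsf S^{L-1}$. The words that do so are exactly $\mathsf Z^L$, $\mathsf S^L$ and those in (C).

At most one strand crosses each hop, so some source $s$ and some destination $d$ are one-node strands.

- Give label $0$ to $d$ and to the strand of the source other than $s$.
- Give label $1$ to $s$ and to the strand of the destination other than $d$.

These four strands are distinct, and those with equal labels are at least two layers apart.

In both cases, give every remaining strand its own unused label. Then $(*)$ holds in every hop, and Corollary 4 gives $D\ge2$.

For example, the four layers of $\mathsf{ZSZ}$ get the labels $(1,0),(\lambda,0),(\lambda,1),(0,1)$.

### 4.2 Parts (A), (B) and (C)

For (A), a single link gives $D\ge1$.

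For (B) and (C), use $T$ slots and distinct elements $\gamma_1,\dots,\gamma_T\in F\setminus\mathbb F_p$. In slot $i$, give each hop the matrix $M(\gamma_i)$. A node *sends a polynomial* $g\in F[t]$ by sending $g(\gamma_i)$ in slot $i$. A hop then acts on polynomials by the matrix $M(t)$, and a receiver can interpolate any polynomial of degree less than $T$.

**(B).** Take $T=3$. The sources send $at+bt^2$ and $c+et^2$. The destinations receive

$$c+at+(b+e)t^2\qquad\text{and}\qquad t\,\big[(a+c)+bt+et^2\big].$$

So $d_1$ learns $a,c$. After dividing by $\gamma_i\neq0$ in each slot, $d_2$ learns $b,e$. Hence $D\ge4/3$.

**(C).** A run $\mathsf Z^k$ can act as a single $\mathsf Z$ hop: for $p>k$, give each of its hops the matrix $\begin{pmatrix}1&1/k\\0&1\end{pmatrix}$ and let the relays inside the run forward. Transposing gives the same for $\mathsf S^k$. Swapping the two nodes in every layer exchanges $\mathsf Z$ and $\mathsf S$. So only three words remain. Take $T=2$ and use the following schemes.

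| | $\mathsf{XZ}$ | $\mathsf{ZX}$ | $\mathsf{ZS}$ |
|---|---|---|---|
| $s_1$ sends | $a+bt$ | $at$ | $at$ |
| $s_2$ sends | $c$ | $b+(b+c)t$ | $b+ct$ |
| relay 1 receives and forwards | $(a+c)+bt$ | $b+(a+b+c)t$ | $b+(a+c)t$ |
| relay 2 receives | $a+(b+c)t$ | $b+(b+c)t$ | $b+ct$ |
| relay 2 sends | $-a$ | $-(b+c)$ | $(c-b)-ct$ |
| $d_1$ receives | $c+bt$ | $-c+(a+b+c)t$ | $b+(a+c)t$ |
| $d_2$ receives | $-a$ | $b+at$ | $c+at$ |

In every column, each of $a,b,c$ appears, up to sign, as a coefficient at a destination. Hence $D\ge3/2$.

## 5. The converse in Theorem 1

Consider codes of length $n\to\infty$ with vanishing error probability. Signals now denote vectors of length $n$, and $W$ denotes all four messages. Write $\lesssim$ for an inequality up to $n\cdot O(1)+o(n)$, where the $O(1)$ term does not depend on $P$.

Fix a layer of receivers. Let $N$ consist of all noises outside that layer, together with any private randomness of the nodes. Let $v$ be a node of the layer, and let $C$ consist of $N$, some messages, and possibly signals received by other nodes of the layer.

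The noise $N_v$ is independent of $(W,C,Y_v-N_v)$. So for any function $\hat Y$ of $C$,

$$I(W;Y_v\mid C)\le h(Y_v-\hat Y)-h(N_v)\le n\log\Big(\tfrac1n\,\mathbb E\|Y_v-\hat Y\|^2\Big). \tag{4}$$

We use this in two ways. First, taking $\hat Y=0$ gives

$$I(W;Y_v\mid C)\lesssim n\log P. \tag{5}$$

Second, let $A\ni v$ be a set of nodes in the layer, and let $u\to v$ be an edge. Suppose $C$ consists of $N$ and some messages, and determines every signal transmitted to $A$ except possibly $X_u$. Then

$$I(W;Y_A\mid C)\lesssim I(W;Y_v\mid C). \tag{6}$$

Indeed, for $w\in A\setminus\{v\}$, the difference $Y_w-(h_{wu}/h_{vu})Y_v$ is a function of $C$ plus noise of constant variance. (Put $h_{wu}=0$ if there is no edge.) Expand the left side of (6) by the chain rule, starting with $Y_v$. By (4), every later term is $\lesssim0$.

Put $r_{ij}=R_{ij}/\log P$ and $r=\sum_{i,j} r_{ij}$. In inequalities between these quantities we omit terms $O(1/\log P)$. The cut-set bounds at the four single-antenna terminals are

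$$r_{i1}+r_{i2}\le1,\qquad r_{1j}+r_{2j}\le1. \tag{7}$$

Call an edge $u\to v$ an *$(i,j)$-bottleneck* if $u$ is the only node of its layer reachable from $s_i$, and $v$ is the only node of its layer from which $d_j$ is reachable. We allow $u=s_i$ and $v=d_j$. Write $\bar\imath=3-i$ and $\bar\jmath=3-j$.

**Lemma 5.** *If there is an $(i,j)$-bottleneck, then $r-r_{\bar\imath\bar\jmath}\le1$.*

**Proof.** Take $i=j=1$. Let $A$ be the layer of $v$, and put $C=(N,W_{22})$. The signal at $d_1$ is a function of $(Y_v,N)$, and the signal at $d_2$ is a function of $(Y_A,N)$. By Fano's inequality,

$$\begin{aligned}
n(R_{11}+R_{21})&\lesssim I(W_{11},W_{21};Y_v\mid C),\\
nR_{12}&\lesssim I(W;Y_A\mid C,W_{11},W_{21})\lesssim I(W;Y_v\mid C,W_{11},W_{21}).
\end{aligned}$$

The last step is (6). It applies because the other nodes in the layer of $u$ are not reachable from $s_1$, so their signals are functions of $(N,W_{21},W_{22})$. The two right-hand sides add up to $I(W;Y_v\mid C)$. Now apply (5). ∎

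Up to mirror images, the upper bounds follow at once.

- **$\mathsf Z$.** The edge $s_2\to d_1$ is a $(2,1)$-bottleneck, so $r-r_{12}\le1$. There is no path from $s_1$ to $d_2$, so $r_{12}=0$ and $r\le1$.
- **$\mathsf X$.** All four edges are bottlenecks. Adding the four bounds gives $3r\le4$.
- **$\mathsf{XZ}^k$ and $\mathsf{ZS}^k$.** Some destination $d_j$ is reachable from only one node of layer 1, and this node hears both sources. So $r-r_{1\bar\jmath}\le1$ and $r-r_{2\bar\jmath}\le1$. With (7), $2r\le3$.
- **$\mathsf Z^k\mathsf X$ and $\mathsf Z^k\mathsf S$.** Only node 1 of layer $k$ is reachable from $s_1$, and both destinations hear it. So $r-r_{21}\le1$ and $r-r_{22}\le1$. With (7), $2r\le3$.
- **All other words.** By (7), $r\le2$.

These match the lower bounds of Section 4. So the limit $D$ exists, and Theorem 1 is proved. ∎

**Degenerate hops.** Consider any network with at most two nodes per layer and at least one source–destination path. If some hop has no two disjoint edges, its gain matrix has rank one. The cut-set bound and a single path then give $D=1$.

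Otherwise, renumber the nodes layer by layer so that every hop contains the edges $1\to1$ and $2\to2$. Each hop is then $\mathsf Z$, $\mathsf S$, $\mathsf X$ or diagonal. Lemma 3 holds for a diagonal hop with $M$ the identity, and inserting such a hop preserves reachability and bottlenecks. So $D$ is given by Theorem 1 after deleting the diagonal hops, with $D=2$ if no hop remains. Thus $1,4/3,3/2,2$ are the only values.

## 6. Proof of Theorem 2

**Achievability.** Time division and point-to-point codes suffice. Use three equal time slots and five packets, each filling one slot at rate $\log P-O(1)$. Source $s_1$ has $a$ for $d_1$ and $b,b'$ for $d_2$. Source $s_2$ has $c$ for $d_1$ and $e$ for $d_2$.

The first hop has no interference, so $u_1,u_2$ decode $a,b,b'$ and $u_3$ decodes $c,e$. The other two hops use these schedules, in which a dash means silence:

$$\begin{array}{lll}
u_1:(a,b,-),& u_2:(b',-,-),& u_3:(-,e,c),\\
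v_1:(a,c,-),& v_2:(b,-,-),& v_3:(-,b',e).
\end{array}$$

Each node hears every packet it needs without a collision. Hence $D\ge5/3$.

**Converse.** Use the notation of Section 5 for layer 2, and put $J=I(W;Y_{v_2}\mid N,W_{11})$. Since $s_2$ does not reach $v_2$, conditioning also on $W_{21},W_{22}$ does not change $J$.

Fano's inequality at $d_1$, and (6) with $A=\{v_1,v_2\}$ and $u=u_1$, give

$$\begin{aligned}
n(R_{11}+R_{21})&\lesssim I(W_{11},W_{21};Y_{v_1}\mid N,W_{22}),\\
J&\lesssim I(W;Y_{v_1}\mid N,W_{22},W_{11},W_{21}).
\end{aligned}$$

Adding these and using (5),

$$n(R_{11}+R_{21})+J\lesssim n\log P. \tag{8}$$

Next, Fano's inequality at both destinations, and (6) with $A=\{v_1,v_3\}$ and $u=u_3$, give

$$\begin{aligned}
n(R_{12}+R_{22})&\lesssim I(W_{12},W_{22};Y_{v_2},Y_{v_3}\mid N,W_{11}),\\
nR_{21}&\lesssim I(W;Y_{v_1}\mid N,W_{11},W_{12},W_{22})\lesssim I(W;Y_{v_3}\mid N,W_{11},W_{12},W_{22}).
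\end{aligned}$$

Adding these and using (5),

$$n(R_{12}+R_{22}+R_{21})\lesssim I(W;Y_{v_2},Y_{v_3}\mid N,W_{11})\lesssim J+n\log P. \tag{9}$$

Together, (8) and (9) give $r+r_{21}\le2$. The edge $u_3\to v_1$ is a $(2,1)$-bottleneck, so $r-r_{12}\le1$ by Lemma 5. By (7), $r_{11}+r_{12}\le1$ and $r_{12}+r_{22}\le1$. These four inequalities add up to $3r\le5$. ∎
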